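\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amssymb}

\title[Bi-Lipschitz projections]{On bi-Lipschitz projections of Lipschitz images in a metric space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\def\eps{\varepsilon}
\def\vi{\varphi}
\def\H{{\mathcal H}}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\begin{abstract}
Given a $1$-Lipschitz map $f:[0,1]^k\supset E\to X$ into a metric space, we construct a single Lipschitz map $X\to\R^k$ which is bi-Lipschitz on $f(E)$ outside a set of Hausdorff content $\delta$, with distortion at most $\delta^{-p(k)}$. This strengthens a theorem of Haj\l{}asz and Malekzadeh. It also gives one piece and a polynomial bound where the decomposition of Jones and Schul needs exponentially many pieces. The proof places parts of $f(E)$ in convex cells provided by optimal transport. As applications we obtain polynomial estimates for Lipschitz maps onto cubes and for big pieces of bi-Lipschitz images.
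\end{abstract}

\maketitle

\section{Introduction}

A metric space $(X,d)$ is {\em purely $k$-unrectifiable} when every Lipschitz image in $X$ of a measurable subset of $\R^k$ has $k$-dimensional Hausdorff measure zero. To verify this property one needs a way to recognize that such an image is null. Haj\l{}asz and Malekzadeh showed that it is enough to map the image back to $\R^k$.

\begin{theorem}[{\cite[Theorem~1.1]{HM}}]
\label{HM}
For a Lipschitz map $f:E\to X$ defined on a measurable set $E\subset\R^k$, each of the following conditions implies the others.
\begin{enumerate}
\item $\H^k(f(E))=0$.
\item $\H^k(\vi(f(E)))=0$ whenever $\vi:X\to\R^k$ is Lipschitz.
\item Every map $g=(d(f(\cdot),y_1),\ldots,d(f(\cdot),y_k))$, with distinct $y_i\in X$, satisfies $\H^k(g(E))=0$.
\item The approximate derivative of every such $g$ has rank less than $k$ a.e.\ in $E$.
\end{enumerate}
\end{theorem}

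Thus if $f(E)$ is not null, then some Lipschitz image of it in $\R^k$ is not null. The theorem does not say how large that image is, or how much of the geometry of $f(E)$ it retains. We will see that one map retains almost all of it. The size of a set $S$ will be measured by its {\em Hausdorff content}
$$
\H^k_\infty(S)=\inf\Big\{\sum_i(\diam S_i)^k:\ S\subset\bigcup_{i=1}^\infty S_i\Big\},
$$
which vanishes exactly when $\H^k(S)$ does. Here is our main result.

\begin{theorem}
\label{main}
For every $k\geq1$ there is $p=p(k)$ with the following property. Let $X$ be a metric space, let $f:[0,1]^k\supset E\to X$ be $1$-Lipschitz, and let $0<\delta\leq1/2$. Then there are a set $Y\subset f(E)$ and a $1$-Lipschitz map $\vi:X\to\R^k$ such that
$$
\H^k_\infty(f(E)\setminus Y)\leq\delta
$$
and
$$
|\vi(y)-\vi(y')|\geq\delta^{p}\,d(y,y')\quad\text{for all $y,y'\in Y$.}
$$
\end{theorem}

\begin{remark}
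\label{scale}
If $f$ is $L$-Lipschitz and $E$ lies in a cube of side $r$, then by scaling the same holds with $\H^k_\infty(f(E)\setminus Y)\leq\delta(Lr)^k$.
\end{remark}

In particular, the implication from (2) to (1) holds with a polynomial estimate.

\begin{corollary}
\label{cube}
Let $f$ be as in Theorem~\ref{main}, with $E$ measurable and $h=\H^k_\infty(f(E))>0$. There is a $1$-Lipschitz map $\vi:X\to\R^k$ such that
$$
\H^k(\vi(f(E)))\geq c(k)\,h^{kp+1}.
$$
Moreover, $\vi$ can be chosen so that $\vi(f(E))$ is a cube.
\end{corollary}

The last assertion uses G\'asp\'ar's recent solution of the Laczkovich problem \cite{gaspar}. Nothing else in the paper depends on it.

A power loss cannot be avoided. The distortion in Theorem~\ref{main} may have to be as large as $c\delta^{-1/k}$, and for $k\geq2$ the exponent in Corollary~\ref{cube} cannot be smaller than $4/3$. We do not determine the best exponents.

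The closest earlier result is due to Schul \cite{schul}, who extended the work of David \cite{david} and Jones \cite{jones} to metric targets and made a theorem of Kirchheim \cite{kirchheim} quantitative. It says that, apart from a set whose image has content at most $\delta$, the cube splits into a bounded number of pieces on which $f$ is bi-Lipschitz. The number of pieces given by the proof is exponential in a power of $1/\delta$. Using the largest piece, one obtains Corollary~\ref{cube} with a lower bound that is exponentially small in a power of $1/h$. This loss is inherent in the method, because exponentially many pieces may really be needed (Section~\ref{pieces}). In Theorem~\ref{main} the map $\vi$ is not an inverse of $f$, and this freedom is what makes a polynomial bound possible.

The idea of assembling many bi-Lipschitz pieces into one goes back to David and Semmes \cite[Sections~16--17]{DS}, who did this for uniformly rectifiable sets in Euclidean spaces. Bate, Hyde and Schul \cite{BHS} adapted their construction to Ahlfors regular metric spaces. The new point here is the polynomial bound. To our knowledge it was not known even for Euclidean $X$, and it requires no regularity of $f(E)$. For developments in another direction, where the dimension of the domain exceeds $k$, see \cite{AS,GS,HZ}.

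In Section~\ref{layered} we prove an embedding theorem for a class of sets which we call layered, and we deduce Theorem~\ref{main}. In Section~\ref{images} we show that most of a Lipschitz image is layered. Section~\ref{appl} contains the proof of Corollary~\ref{cube}, a derivation of Theorem~\ref{HM}, and an application to big pieces. Examples are collected in Section~\ref{examples}.

Throughout, $C$ and $c$ are positive constants that depend only on $k$ and may differ from one occurrence to the next. The Lebesgue measure of $S\subset\R^k$ is written $|S|$ or $\H^k(S)$; it is comparable to $\H^k_\infty(S)$. The balls $B(y,r)$ are open and the balls $\bar B(y,r)$ are closed. We use the $5r$-covering lemma in the following form \cite[Theorem~1.2]{heinonen}: a family of balls with bounded radii has a disjoint subfamily such that each ball of the family lies in the fivefold enlargement of a selected ball.

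\section{Embeddings of layered sets}
\label{layered}

Let $Z$ be a compact metric space with $\diam Z\leq1$, and let $\sigma$ be a finite Borel measure on $Z$.

\begin{definition}
Let $\Lambda\geq2$. A Borel set $A\subset Z$ is {\em $\Lambda$-layered} if there is a finite or infinite sequence of nonempty compact sets $\Gamma_1,\Gamma_2,\ldots\subset Z$ such that the following hold.
\begin{itemize}
\item[(a)] For $y\in A$ we have $\sigma(B(y,r))\leq\Lambda r^k$ when $r>0$, and $\sigma(B(y,r))\geq\Lambda^{-1}r^k$ when $0<r\leq1$.
\item[(b)] For each $n$ there is $\psi_n:\Gamma_n\to\R^k$ with
$$
\Lambda^{-1}d(y,y')\leq|\psi_n(y)-\psi_n(y')|\leq d(y,y')\quad\text{for $y,y'\in\Gamma_n$.}
$$
\item[(c)] For each $y\in A$ the sequence
$$
h_n(y)=\dist(y,\Gamma_1\cup\ldots\cup\Gamma_n)
$$
has infimum $0$ and takes at most $\Lambda$ different values.
\end{itemize}
\end{definition}

The number of the sets $\Gamma_n$ is not restricted. Condition (c) only limits how many of them matter to a given point. Theorem~\ref{main} is a combination of the next two results.

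\begin{theorem}
\label{embed}
If $A$ is $\Lambda$-layered, then there are a compact set $Y\subset Z$ and a $1$-Lipschitz map $\vi:Z\to\R^k$ such that $\sigma(A\setminus Y)\leq\sigma(Z)/\Lambda$ and
$$
|\vi(y)-\vi(y')|\geq\Lambda^{-C}d(y,y')\quad\text{for $y,y'\in Y$.}
$$
\end{theorem}

\begin{proposition}
\label{most}
Let $F:[0,1]^k\to\ell^\infty$ be $1$-Lipschitz, let $Z$ be its image, and assume that $\diam Z\leq1$. Put $\sigma(S)=|F^{-1}(S)|$. For $0<\delta\leq1/2$ there is a $\Lambda$-layered set $A\subset Z$ with $\H^k_\infty(Z\setminus A)\leq\delta$, where $\Lambda=C\delta^{-k-4}$.
\end{proposition}

We first explain how they give the main theorem. The proposition will be proved in Section~\ref{images}.

\begin{proof}[Proof of Theorem~\ref{main}]
Embed the separable space $(f(E),d/\sqrt k)$ isometrically in $\ell^\infty$, and extend the coordinates of $f$ by McShane's theorem. We get a $k^{-1/2}$-Lipschitz map $F:[0,1]^k\to\ell^\infty$, whose image $Z$ has diameter at most $1$. Every Borel set $S\subset Z$ is the image of $F^{-1}(S)$, so
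\begin{equation}
\label{content}
\H^k_\infty(S)\leq C\sigma(S).
\end{equation}
Apply Proposition~\ref{most} with $\delta'$ in place of $\delta$, and then Theorem~\ref{embed}. By \eqref{content},
$$
\H^k_\infty(Z\setminus Y)\leq\delta'+C/\Lambda\leq C\delta'.
$$
Hence for $\delta'=c\delta$ the set $f(E)\setminus Y$ has content at most $\delta$ in the original metric $d$. In that metric $\vi|_{f(E)}$ is $k^{-1/2}$-Lipschitz, so extending its coordinates gives a $1$-Lipschitz map on $X$. Its lower Lipschitz bound on $Y\cap f(E)$ is $k^{-1/2}\Lambda^{-C}$. Since $\delta\leq1/2$, this is at least $\delta^p$ for a suitable $p=p(k)$.
\end{proof}

Let us describe the difficulty in Theorem~\ref{embed}. It is natural to map $\Gamma_1$ by $\psi_1$, to cut the rest of $A$ into Whitney pieces, and to repeat the construction in each piece. By (c) there will be about $\Lambda$ generations. If each of them shrinks the pieces by a fixed factor to make them fit, the distortion becomes exponential in $\Lambda$. We must therefore reserve for each piece a region of $\R^k$ of almost exactly the right volume, although the mass of the pieces may be distributed very unevenly along $\Gamma_n$. Optimal transport produces such regions, and they are convex. Their shapes would deteriorate from one generation to the next, so we insert an intermediate step which restores them. The distortions of different steps do not multiply, because the distance between the images of two points is settled by the one step that separates them.

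We need three facts about convexity.

\begin{lemma}
\label{shrink}
Let $V\subset\R^k$ be a compact convex set of positive volume and let $0<\eps<1$. There is a compact convex set $V^-\subset V$ with
$$
|V^-|=(1-\eps)^k|V|,\qquad \dist(V^-,\R^k\setminus V)\geq c\,\eps\,|V|(\diam V)^{1-k}.
$$
\end{lemma}

\begin{proof}
By John's theorem $V$ contains an ellipsoid of volume at least $c|V|$. Hence it contains a ball $B(a,\varrho)$ with $\varrho\geq c|V|(\diam V)^{1-k}$. Put $V^-=a+(1-\eps)(V-a)$. By convexity, $V^-+B(0,\eps\varrho)\subset V$.
\end{proof}

The second fact is the existence of an optimal transport to a discrete measure; see \cite{AHA}.

\begin{lemma}
\label{OT}
Let $z_1,\ldots,z_N\in\R^k$ be distinct, let $v_1,\ldots,v_N>0$, and let $U$ be a compact convex set with $|U|=\sum v_i$. There is a function $u(x)=\max_j(x\cdot z_j-b_j)$ such that the convex sets
$$
V_i=\{x\in U:\ u(x)=x\cdot z_i-b_i\}
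$$
have disjoint interiors and $|V_i|=v_i$.
\end{lemma}

\begin{proof}
The function $b\mapsto\int_Uu\,dx+\sum v_jb_j$ is of class $C^1$, with partial derivatives $v_i-|V_i|$. It does not change when a constant is added to all $b_j$, and it tends to infinity as $|b|\to\infty$ in the set $\{\min_jb_j=0\}$. So it has a minimum, at which $|V_i|=v_i$.
\end{proof}

The third fact is a form of the weak type estimate for the maximal function of the Hessian. As usual, $\partial g$ is the subdifferential.

\begin{lemma}
\label{steep}
Let $g:\R^k\to\R$ be convex and $R$-Lipschitz, and let $K>0$. Call a ball $\bar B(a,s)$ with $|a|\leq R$ and $0<s\leq2R$ {\em steep} if
$$
\diam\bigcup_{x\in\bar B(a,s)}\partial g(x)>Ks.
$$
Then there are balls $\bar B(a_l,s_l)$ with $\sum_ls_l^k\leq CR^k/K$ such that every steep ball is contained in one of them.
\end{lemma}

\begin{proof}
We use the following properties of convex functions \cite[Section~6.3]{EG}. The gradient of $g$ is locally of bounded variation, and its variation is bounded by a constant times the positive measure $\Delta g$. Also, the Lipschitz constant of a convex function $w$ on $B(a,2s)$ is at most $Cs^{-k-1}\int_{B(a,4s)}|w|$.

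Let $B=B(a,4s)$. Two applications of the Poincar\'e inequality give an affine function $\ell$ with $\int_B|g-\ell|\leq Cs^2\Delta g(B)$. Taking $w=g-\ell$, we see that all subgradients of $g$ on $\bar B(a,s)$ are within $Cs^{1-k}\Delta g(B)$ of $\nabla\ell$. Hence for a steep ball
$$
s^k\leq CK^{-1}\Delta g(B(a,4s)).
$$
Apply the $5r$-covering lemma to these balls $B(a,4s)$. They lie in $B(0,9R)$, and integration by parts against a cutoff function gives $\Delta g(B(0,9R))\leq CR^k$.
\end{proof}

For the rest of the section we fix a $\Lambda$-layered set $A$ and put
$$
\eps=\frac1{12k\Lambda^2},\qquad q=1-\eps,\qquad \tau=\frac{\eps}{32\cdot60^k\Lambda^2},\qquad K_0=\frac{2\sqrt k\,\Lambda}{\eps}.
$$
We write $a\lesssim b$ if $a\leq\Lambda^{C}b$, and $a\approx b$ if $a\lesssim b\lesssim a$. Since $\Lambda\geq2$, this notation absorbs constants depending on $k$. Note that $\eps\approx\tau\approx K_0\approx1$.

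Sets will be partitioned by the standard device of balls with a random radius; compare \cite{GKL}.

\begin{lemma}
\label{carve}
Let $W\subset A$ be a Borel set and let $h:W\to(0,2]$ be $1$-Lipschitz with $\inf h>0$. There are finitely many nonempty Borel sets $W_i\subset W$ and numbers $t_i$, each $2t_i$ being a value of $h$, such that
$$
\diam W_i\leq t_i,\qquad t_i\leq h\leq3t_i\ \text{ on $W_i$},\qquad \sigma\Big(W\setminus\bigcup_iW_i\Big)\leq\eps\sigma(W),
$$
and
\begin{equation}
\label{sep}
\dist(W_i,W_j)\geq\tau(t_i+t_j)\quad\text{for $i\neq j$.}
\end{equation}
\end{lemma}

\begin{proof}
Choose a maximal set $\{y_i\}\subset W$ with $d(y_i,y_j)\geq(t_i+t_j)/10$ for $i\neq j$, where $t_i=h(y_i)/2$. It is finite because $Z$ is compact. By maximality each $y\in W$ satisfies, for some $i$,
$$
20\,d(y,y_i)<h(y)+h(y_i)\leq4t_i+d(y,y_i).
$$
So the balls $B(y_i,t_i/4)$ cover $W$. On $W\cap B(y_i,t_i)$ we have $t_i\leq h\leq3t_i$.

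Let $\lambda$ be uniformly distributed in $[1/4,1/2]$, and discard $y\in W$ if $|d(y,y_i)-\lambda t_i|<4\tau t_i$ for some $i$. For fixed $y$ and $i$ this has probability at most $32\tau$, and it is possible only if $d(y,y_i)<t_i$. For such $i$ we have $h(y)/3\leq t_i\leq h(y)$, and the balls $B(y_i,t_i/10)$ are disjoint subsets of $B(y,2h(y))$. By (a) there are at most $60^k\Lambda^2$ of them. Thus $y$ is discarded with probability at most $\eps$, and we can fix $\lambda$ so that the discarded set has measure at most $\eps\sigma(W)$.

Let $W_i$ consist of the remaining points of $W$ that belong to $B(y_i,\lambda t_i)$ and to no earlier ball $B(y_j,\lambda t_j)$. Omit the empty sets. Only \eqref{sep} needs checking. If $y\in W_i$, $y'\in W_j$ and $i<j$, then $d(y,y')\geq8\tau t_i$ and $t_j\leq h(y')\leq3t_i+d(y,y')$. Therefore
$$
\tau(t_i+t_j)\leq4\tau t_i+\tau d(y,y')\leq d(y,y').\qedhere
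$$
\end{proof}

A {\em cell} is a triple $(W,t,U)$, where $W\subset A$ is a nonempty Borel set, $\diam W\leq t\leq1$, $t>0$, and $U\subset\R^k$ is compact and convex. We think of $U$ as the region reserved for the image of $W$. The {\em weight} of the cell is
$$
m=\sigma(\{z\in Z:\ \dist(z,W)<\tau t\}).
$$
Clearly $\sigma(W)\leq m$, and by (a)
\begin{equation}
\label{weight}
\Lambda^{-1}(\tau t)^k\leq m\leq\Lambda(2t)^k.
\end{equation}
If sets $W_i\subset W$ and numbers $t_i\leq t$ satisfy \eqref{sep}, then the neighborhoods that define their weights $m_i$ are disjoint, and
\begin{equation}
\label{super}
\sum_im_i\leq m.
\end{equation}
The cell is {\em $\theta$-full} if $|U|\geq\theta m$. A {\em splitting} of a $\theta$-full cell is a finite, possibly empty, family of cells $(W_i,t_i,U_i)$ with $W_i\subset W$, $t_i\leq t$ and $U_i\subset U$, which satisfies \eqref{sep} and the following conditions.
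\begin{itemize}
\item[(S1)] $\sigma(W\setminus\bigcup_iW_i)\leq2\eps m$.
\item[(S2)] Each cell of the family is $q^{3k}\theta$-full.
\item[(S3)] If $i\neq j$, $y\in W_i$, $y'\in W_j$, $x\in U_i$ and $x'\in U_j$, then $|x-x'|\approx d(y,y')$.
\end{itemize}

\begin{lemma}
\label{sheet}
There is a constant $K\lesssim1$, depending only on $k$ and $\Lambda$, with the following property. Let $(W,t,U)$ be $\theta$-full, where $1/2\leq\theta\leq1$ and $\diam U\leq K_0t$. Suppose that $\dist(W,\Gamma_n)\leq t$ and $0<\eta<t$. Then the cell has a splitting such that
$$
\diam U_i\leq Kt_i\qquad\text{and}\qquad\max\{\dist(y,\Gamma_n),\eta\}\geq t_i\ \text{ for $y\in W_i$.}
$$
\end{lemma}

\begin{proof}
The function $h=\max\{\dist(\cdot,\Gamma_n),\eta\}$ is at most $2t$ on $W$. Lemma~\ref{carve} gives sets $W_i$ and numbers $t_i\leq t$. We may assume that the family is not empty. Choose $\gamma_i\in\Gamma_n$ within distance $3t_i$ of a point of $W_i$, and choose distinct points $z_i\in\R^k$ with $|z_i-\psi_n(\gamma_i)|\leq t_i$. By (b), for all $i,j$ and all $y\in W_i$, $y'\in W_j$,
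\begin{equation}
\label{chart}
\begin{split}
|z_i-z_j|&\leq d(y,y')+5(t_i+t_j),\\
d(y,y')&\leq\Lambda\big(|z_i-z_j|+5(t_i+t_j)\big).
\end{split}
\end{equation}
Together with \eqref{sep} this gives
\begin{equation}
\label{target}
d(y,y')\approx|z_i-z_j|+t_i+t_j\quad\text{for $i\neq j$.}
\end{equation}
Also $|z_i-z_j|\leq11t$. After translations we may assume that $U$ and all $z_i$ lie in $\bar B(0,R)$, where $R=K_0t$.

By \eqref{super} we can replace $U$ by a homothetic subset of volume $\theta\sum m_i$. Lemma~\ref{OT} then gives a function $u$ and convex sets $V_i\subset U$ with $|V_i|=\theta m_i$. Put
$$
v(z)=\max_{x\in U}\,(x\cdot z-u(x)).
$$
Both $u$ and $v$ are convex and $R$-Lipschitz on $\R^k$. Since $x\cdot z_i-u(x)\leq b_i$, with equality on $V_i$, we have
\begin{equation}
\label{dual}
z_i\in\partial u(x)\quad\text{and}\quad x\in\partial v(z_i)\qquad\text{for $x\in V_i$.}
\end{equation}

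We will discard two kinds of indices, using Lemma~\ref{steep} with a constant $K$ to be chosen. First, discard $i$ if $V_i$ is covered by balls that are steep for $u$. The union of these sets $V_i$ has volume at most $CR^k/K$, so their total weight is at most $CR^k/K$.

Second, discard $i$ if $\bar B(z_i,s)$ is steep for $v$ for some $s\geq t_i$. In this case $\bar B(z_i,t_i)$ lies in one of the balls $\bar B(a_l,s_l)$ that Lemma~\ref{steep} provides for $v$. Consider all indices associated with one $l$. By \eqref{chart}, the union of the corresponding sets $W_i$ has diameter at most $12\Lambda s_l$. Their disjoint $\tau t_i$-neighborhoods therefore lie in a ball of radius $13\Lambda s_l$ centered in $A$. By (a) their total weight is at most $\Lambda(13\Lambda s_l)^k$.

Summing over $l$, we find that all discarded indices together have weight at most $C\Lambda^{k+1}R^k/K$. By \eqref{weight} this is at most $\eps m$ if
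$$
K=C\eps^{-1}\Lambda^{k+2}(K_0/\tau)^k
$$
with $C$ large enough. We fix this $K$. Then (S1) holds for the remaining indices.

Let $i$ be a remaining index and let $j$ be arbitrary. The radius $s=|z_i-z_j|+t_i$ is at most $2R$, and $\bar B(z_i,s)$ is not steep for $v$. Hence by \eqref{dual}
\begin{equation}
\label{upper}
\diam(V_i\cup V_j)\leq K(|z_i-z_j|+t_i).
\end{equation}
In particular $\diam V_i\leq Kt_i$. Next, there is $x_i\in V_i$ such that no ball centered at $x_i$ is steep for $u$. So for $x\in V_i$ and $x'\in V_j$,
\begin{equation}
\label{lower}
|z_i-z_j|\leq K|x_i-x'|\leq K(|x-x'|+Kt_i).
\end{equation}

Finally, let $U_i=V_i^-$ be given by Lemma~\ref{shrink}. Then $|U_i|=q^k\theta m_i$, which gives (S2). Since $|V_i|\gtrsim t_i^k$ and $\diam V_i\lesssim t_i$, we have $\dist(U_i,\R^k\setminus V_i)\gtrsim t_i$. Thus $|x-x'|\gtrsim t_i+t_j$ whenever $x\in U_i$, $x'\in U_j$ and $i\neq j$ are remaining indices. Combined with \eqref{upper} and \eqref{lower}, this yields
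$$
|x-x'|\approx|z_i-z_j|+t_i+t_j,
$$
and (S3) follows from \eqref{target}.
\end{proof}

The next lemma restores the shapes: it leads from the constant $K$ back to $K_0$.

\begin{lemma}
\label{reset}
Let $(W,t,U)$ be $\theta$-full, where $1/2\leq\theta\leq1$ and $\diam U\leq Kt$. Then the cell has a splitting such that $t_i\leq t/4$ and $\diam U_i\leq K_0t_i$.
\end{lemma}

\begin{proof}
By \eqref{weight} and Lemma~\ref{shrink}, $\dist(U^-,\R^k\setminus U)\geq\beta t$ for some $\beta\leq1$ with $\beta\approx1$. Put
$$
s=\frac{\beta t}{2\sqrt k},\qquad t'=\frac{\eps s}{2\Lambda}.
$$
Then $t'\approx t$, $t'\leq t/4$ and $\sqrt k\,s=K_0t'$. Take a grid of cubes of side $s$. Those which meet $U^-$ are contained in $U$, and their total volume is at least $q^k\theta m$.

Apply Lemma~\ref{carve} with $h\equiv2t'$. This gives sets $W_i$ with $t_i=t'$ which satisfy \eqref{sep} and (S1). By \eqref{weight}, $m_i\leq\eps s^k$. We now fill the cubes, one at a time, with parallel slabs $V_i$ of volume $q^{k+1}\theta m_i$. We pass to a new cube when the next slab does not fit. At that moment at least the fraction $q$ of the current cube is occupied. If we ran out of cubes, the slabs already placed would have volume at least $q^{k+1}\theta m$, with one slab still left. This contradicts \eqref{super}. So all slabs can be placed, with disjoint interiors.

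Let $U_i=V_i^-$. Then $|U_i|=q^{2k+1}\theta m_i$, which gives (S2), and $\diam U_i\leq K_0t'$. By Lemma~\ref{shrink}, $\dist(U_i,U_j)\gtrsim t'$ for $i\neq j$. Hence, in the notation of (S3),
$$
t'\lesssim|x-x'|\leq Kt\qquad\text{and}\qquad2\tau t'\leq d(y,y')\leq t.
$$
Since $t'\approx t$, condition (S3) follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{embed}]
We may assume that $\sigma(A)>\sigma(Z)/\Lambda$, since otherwise $Y=\emptyset$ will do. Fix $0<\eta<1$. We build a finite tree of cells. Generation $0$ consists of the cell $(A,1,U)$, where $U$ is a cube whose volume equals the weight. By \eqref{weight}, $\diam U\leq K_0$.

A cell with $t\leq\eta$ is called {\em terminal} and is not split. Any other cell of even generation is split by Lemma~\ref{sheet}, using the {\em least} $n$ with $\dist(W,\Gamma_n)\leq t$. Such an $n$ exists by (c), and we call it the index of the cell. Any other cell of odd generation is split by Lemma~\ref{reset}. The bound for the diameters in the conclusion of each lemma is the one assumed in the other. A cell of generation $g$ is $q^{3kg}$-full, and $q^{3kg}\geq1/2$ for $g\leq2\Lambda$. So the construction can be carried out at least up to this generation.

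We claim that it ends by then. Let $(W,t,U)$ be a nonterminal cell of even generation with index $n$, let $(W',t',U')$ be its child, and let $(W'',t'',U'')$ be a nonterminal child of the latter, with index $n''$. Take $y\in W''$. For $l<n$ we have $\dist(y,\Gamma_l)>t\geq t'$ by the choice of $n$. Since $t'>\eta$, Lemma~\ref{sheet} gives $\dist(y,\Gamma_n)\geq t'$. Consequently
$$
h_{n''}(y)\leq2t''<t'\leq h_n(y).
$$
Thus a nonterminal cell of generation $2j$ and its ancestors produce $j+1$ different values of the sequence $h_n(y)$, for any point $y$ of that cell. By (c), $j+1\leq\Lambda$. Hence only cells of generation at most $2\Lambda-1$ are split, as claimed.

Let $Y_\eta$ be the union of the sets $W$ of the terminal cells. By \eqref{super} the total weight of each generation is at most $\sigma(Z)$, so (S1) gives
$$
\sigma(A\setminus Y_\eta)\leq4\eps\Lambda\sigma(Z)\leq\sigma(Z)/\Lambda.
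$$
For each terminal cell $(W,t,U)$, let $\vi_\eta$ map all of $W$ to one point of $U$. Two different terminal cells descend from different members of a single splitting, to which (S3) applies. Two points of the same terminal cell are at distance at most $\eta$. Therefore, with $L=\Lambda^C$ independent of $\eta$,
\begin{equation}
\label{coarse}
L^{-1}d(y,y')-\eta\leq|\vi_\eta(y)-\vi_\eta(y')|\leq Ld(y,y')\quad\text{for $y,y'\in Y_\eta$.}
\end{equation}

Extend $\vi_\eta$ to a $\sqrt kL$-Lipschitz map on $Z$. These maps are uniformly bounded. Along some sequence $\eta\to0$ they converge uniformly to a map $\vi_0$, and the closures of $Y_\eta$ converge in the Hausdorff metric to a compact set $Y$. By \eqref{coarse}, $|\vi_0(y)-\vi_0(y')|\geq L^{-1}d(y,y')$ on $Y$. A point outside $Y$ is eventually outside $Y_\eta$, so $\sigma(A\setminus Y)\leq\sigma(Z)/\Lambda$ by Fatou's lemma. It remains to put $\vi=\vi_0/(\sqrt kL)$.
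\end{proof}

\section{Lipschitz images of a cube}
\label{images}

In this section we prove Proposition~\ref{most}. Lemmas~\ref{move} and~\ref{carleson} follow the scheme of Jones \cite{jones} and Schul \cite{schul}: if two distant points have close images, then the segment between them is mapped to a detour, and detours are rare. We include the proofs because we need polynomial constants. The difference comes afterwards. We make no attempt to sort the points into a bounded number of pieces, and we use one piece for each exceptional cube.

Write $Q=[0,1]^k$ and $M=2\cdot10^k/\delta$, and let
$$
A_0=\{y\in Z:\ \sigma(B(y,r))\leq Mr^k\text{ for all $r>0$}\}.
$$
This set is closed, because $y\mapsto\sigma(B(y,r))$ is lower semicontinuous. Each point of $Z\setminus A_0$ is the center of a ball $B$ whose radius satisfies $r^k<\sigma(B)/M$. Since $\sigma(Z)=1$, the $5r$-covering lemma gives
\begin{equation}
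\label{A0}
\H^k_\infty(Z\setminus A_0)\leq10^k/M=\delta/2.
\end{equation}
We may assume that $A_0\neq\emptyset$. For $x\in Q$ and $r\leq1$ we also have
\begin{equation}
\label{lowreg}
\sigma(B(F(x),r))\geq|Q\cap B(x,r)|\geq cr^k.
\end{equation}
Put $G=F^{-1}(A_0)$ and $\alpha=c_0\delta$, where $c_0=c_0(k)\leq1/(4\sqrt k)$ is small enough for the next lemma.

\begin{lemma}
\label{move}
Let $x\in G$, $x'\in Q\setminus\{x\}$ and $\rho=\alpha|x-x'|$. Then the segment $[x,x']$ contains a point $w$ with $d(F(x),F(w))>10\rho$.
\end{lemma}

\begin{proof}
Otherwise $F$ maps the part of $Q$ in the open $\rho$-neighborhood of the segment into $B(F(x),11\rho)$. That part has volume at least $c\rho^{k-1}|x-x'|=c\rho^k/\alpha$. Hence $c/\alpha\leq11^kM$, which is false for small $c_0$.
\end{proof}

Call $(x,x')\in G\times G$ a {\em bad pair} if $d(F(x),F(x'))<\alpha|x-x'|$. A closed dyadic cube $S\subset Q$ is {\em bad} if there is a bad pair with
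\begin{equation}
\label{badcube}
x\in S\quad\text{and}\quad\rho/2<\diam S\leq\rho,\qquad\text{where $\rho=\alpha|x-x'|$.}
\end{equation}
Every bad pair gives rise to at least one bad cube.

\begin{lemma}
\label{carleson}
The sum of the volumes of all bad cubes is at most $C\delta^{-k-2}$.
\end{lemma}

\begin{proof}
Extend $F$ by reflections to a $1$-Lipschitz, $2\Z^k$-periodic map on $\R^k$, and let $T=[-1,1]^k$. Fix an integer $J$ with $1/\alpha\leq J\leq2/\alpha$, and define
$$
e(a,z)=\sum_{i=1}^Jd\Big(F\big(a+\tfrac{i-1}Jz\big),F\big(a+\tfrac iJz\big)\Big)-d(F(a),F(a+z))\geq0,
$$
$$
g(z)=\frac1{|z|}\int_Td(F(a),F(a+z))\,da\in[0,2^k].
$$
By periodicity, $\int_Te(a,z)\,da=|z|\,(g(z/J)-g(z))$. The measure $|z|^{-k}dz$ is invariant under dilations, so
$$
\int_{r<|z|<R}\big(g(z/J)-g(z)\big)\frac{dz}{|z|^k}\leq\int_{r/J<|z|<r}g(z)\frac{dz}{|z|^k}\leq C\log J.
$$
Letting $r\to0$ and $R\to\infty$ we obtain
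\begin{equation}
\label{tele}
\int_{\R^k}\int_T\frac{e(a,z)}{|z|^{k+1}}\,da\,dz\leq C\log J.
\end{equation}

For a bad cube $S$ fix $x$, $x'$ and $\rho$ as in \eqref{badcube}, and let $D_S=S\times B(x'-x,\rho)$. If $(a,z)\in D_S$, then $|a-x|\leq\rho$ and $|a+z-x'|\leq2\rho$, so $d(F(a),F(a+z))\leq4\rho$. One of the points $a+iz/J$ is within $3\rho$ of the point $w$ from Lemma~\ref{move}. Its image is at distance at least $6\rho$ from $F(a)$. Thus $e(a,z)\geq2\rho$. Since $|z|\leq2\rho/\alpha$, the set $D_S$ contributes at least $c\alpha^{k+1}|S|$ to \eqref{tele}.

On $D_S$ we have $\alpha|z|/4\leq\diam S\leq2\alpha|z|$. Hence almost every $(a,z)$ belongs to at most four of the sets $D_S$. We conclude that $\sum_S|S|\leq C\alpha^{-k-1}\log J\leq C\delta^{-k-2}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{most}]
Let $S_1=Q$, and let $S_2,S_3,\ldots$ be the bad cubes in order of nonincreasing size. Let $G_n$ be a maximal subset of $S_n\cap G$ that contains no bad pair. It is nonempty. It is also compact, since its closure contains no bad pair either. Put $\Gamma_n=F(G_n)$. The map $F$ is injective on $G_n$, and $\psi_n=\alpha(F|_{G_n})^{-1}$ satisfies (b) for every $\Lambda\geq1/\alpha$.

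Fix $x\in G$ and let $y=F(x)$. Suppose that $x\in S_j\setminus G_j$. By maximality, $x$ forms a bad pair with a point of $G_j$. The resulting bad cube contains $x$ and is strictly smaller than $S_j$. Thus there is $l>j$ with
\begin{equation}
\label{next}
x\in S_l\quad\text{and}\quad\dist(y,\Gamma_j)\leq2\diam S_l.
\end{equation}
Given $n\geq2$, let $j$ be the last index less than $n$ with $x\in S_j$. Either $x\in G_j$, or \eqref{next} holds with $l\geq n$. In both cases
\begin{equation}
\label{height}
h_{n-1}(y)\leq2\diam S_n.
\end{equation}
If there are infinitely many cubes, this shows that $\inf_nh_n(y)=0$. If there are finitely many, then by \eqref{next} we have $x\in G_j$ for the last cube $S_j$ containing $x$, and the conclusion is the same.

Let $N(y)$ be the number of values of the sequence $h_n(y)$, and fix points $y_n\in\Gamma_n$. If $h_n(y)<h_{n-1}(y)$, then $\dist(y,\Gamma_n)<2\diam S_n$ by \eqref{height}. Hence $y\in B(y_n,3\diam S_n)$. Since $y_n\in A_0$, Lemma~\ref{carleson} gives
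$$
\int_{A_0}N\,d\sigma\leq1+\sum_{n\geq2}M(3\diam S_n)^k\leq C\delta^{-k-3}.
$$
Let $A=\{y\in A_0:\ N(y)\leq\Lambda\}$. If $\Lambda=C\delta^{-k-4}$ with $C$ large enough, then Chebyshev's inequality and \eqref{content} give $\H^k_\infty(A_0\setminus A)\leq\delta/2$. With \eqref{A0} this yields $\H^k_\infty(Z\setminus A)\leq\delta$. Condition (a) follows from \eqref{lowreg} and the definition of $A_0$. We have already checked (b) and (c).
\end{proof}

\section{Applications}
\label{appl}

\subsection{Mappings onto cubes}

G\'asp\'ar \cite[Theorem~1.12]{gaspar} proved that every measurable set of measure $1$ in $\R^k$ admits a $1$-Lipschitz map onto $[0,c]^k$, where $c=c(k)>0$.

\begin{proof}[Proof of Corollary~\ref{cube}]
Since $h\leq k^{k/2}$, we can apply Theorem~\ref{main} with $\delta=h/(2k^{k/2})$. The inverse of $\vi|_Y$ is $\delta^{-p}$-Lipschitz, so
$$
h/2\leq\H^k_\infty(Y)\leq\delta^{-kp}\H^k_\infty(\vi(Y))\leq C\delta^{-kp}|\vi(f(E))|.
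$$
This is the required estimate. The set $\vi(f(E))$ is bounded and measurable. By G\'asp\'ar's theorem and scaling, it admits a $1$-Lipschitz map onto a cube of comparable volume. Extend this map to $\R^k$ by Kirszbraun's theorem and compose it with $\vi$.
\end{proof}

\subsection{Images of measure zero}

We show that Theorem~\ref{main} contains Theorem~\ref{HM}. The implications (1)$\Rightarrow$(2)$\Rightarrow$(3) are immediate, and (3)$\Rightarrow$(4) is the area formula in $\R^k$.

Suppose that (1) fails. After restricting and rescaling, we may assume that $f$ is as in Corollary~\ref{cube}. Then $|\vi(f(E))|>0$ for some $1$-Lipschitz $\vi$. Hence the approximate derivative of $\vi\circ f$ has rank $k$ on a set of positive measure.

Let $\{y_l\}$ be a countable dense subset of $f(E)$, and let $u_l$ be a $1$-Lipschitz extension of $d(f(\cdot),y_l)$ to $\R^k$. Denote by $V(x)$ the span of the vectors $\nabla u_l(x)$. For a component $\vi_i$ of $\vi$, the functions
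$$
w_n=\min_{l\leq n}\,(\vi_i(y_l)+u_l)
$$
decrease to a Lipschitz function $w$ which equals $\vi_i\circ f$ on $E$. We have $\nabla w_n(x)\in V(x)$ a.e., and $\nabla w_n\to\nabla w$ weak-$*$ in $L^\infty$. Hence $\nabla w(x)\in V(x)$ a.e. It follows that $V(x)=\R^k$ on a subset of $E$ of positive measure. There are only countably many $k$-tuples of the points $y_l$, so (4) fails for one of them.

\subsection{Big pieces}

Schul \cite[Corollary~1.2]{schul} showed that an Ahlfors regular metric space with big pieces of Lipschitz images has big pieces of bi-Lipschitz images. His proof keeps one of exponentially many parts of a Lipschitz piece. We can keep nearly the whole piece, with polynomial distortion.

\begin{corollary}
Let $C_0,L\geq1$ and $0<\gamma\leq1$. Suppose that $\H^k(S)\leq C_0(\diam S)^k$ for all $S\subset X$, and that $f:[0,r]^k\supset E\to X$ is $L$-Lipschitz. Then, after removing a set of $\H^k$-measure at most $\gamma r^k$, the set $f(E)$ embeds in $\R^k$ with distortion at most $(2C_0L^k/\gamma)^{p}$.
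\end{corollary}

\begin{proof}
The assumption gives $\H^k\leq C_0\H^k_\infty$. Use Remark~\ref{scale} with $\delta=\gamma/(2C_0L^k)$.
\end{proof}

\section{Examples}
\label{examples}

\subsection{The distortion}

Let $X$ be a round $k$-sphere, small enough to be a $1$-Lipschitz image of $[0,1]^k$. If $\H^k_\infty(X\setminus Y)\leq\delta$ and $\delta$ is small, then every point of $X$ is within $C\delta^{1/k}$ of $Y$. By the Borsuk--Ulam theorem, a $1$-Lipschitz map $\vi:X\to\R^k$ identifies two antipodal points. So there are $y,y'\in Y$ with $d(y,y')\geq c$ and $|\vi(y)-\vi(y')|\leq C\delta^{1/k}$. Thus $p\geq1/k$ in Theorem~\ref{main}.

\subsection{Distance functions}

The maps in condition (3) of Theorem~\ref{HM} satisfy no estimate like that of Corollary~\ref{cube}. Divide $[0,1]^k$ into $n^k$ equal cubes, and let $E$ be the union of the concentric cubes of half the size. Put $d(x,x')=\|x-x'\|_\infty$ if $x$ and $x'$ lie in the same cube. Otherwise let $d(x,x')$ be the $\ell^\infty$ distance between the centers of their cubes. This metric is comparable to the Euclidean one, uniformly in $n$, so $(E,d)$ has content at least $c$.

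However, $d(\cdot,y)$ is constant on every cube that does not contain $y$. Hence $g=(d(\cdot,y_1),\ldots,d(\cdot,y_k))$ maps all cubes but at most one into hyperplanes, and $|g(E)|\leq Cn^{-k}$.

\subsection{The number of pieces}
\label{pieces}

Fix $0<\alpha<1$ and integers $b>1/\alpha$ and $N\geq1$. Put $r_j=(2b)^{-j}$. Consider the words $(\omega_1,a_1,\ldots,\omega_N,a_N)$ with $\omega_j\in\{0,1\}$ and $a_j\in\{0,\ldots,b-1\}$. Place closed intervals of length $r_N$ on the line, one for each word, in lexicographic order. Between consecutive intervals leave a gap of length $r_{j-1}$ if the words first differ at $\omega_j$, and of length $3r_j$ if they first differ at $a_j$. The union $E$ of the intervals has diameter at most $1+4N$. Let $f$ translate the interval of a word onto
$$
\sum_{j=1}^N(2a_j+\omega_j)r_j+[0,r_N].
$$
Then $f(E)=[0,1]$. The map $f$ is $1$-Lipschitz, because its jump across each gap is at most the length of the gap.

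Suppose that two words have the same letters $a_1,\ldots,a_N$ and first differ at $\omega_j$. Their intervals are at distance at least $r_{j-1}$, while their images lie in one interval of length $2r_j<\alpha r_{j-1}$. So a set on which $|f(x)-f(x')|\geq\alpha|x-x'|$ meets at most $b^N$ intervals, and its image has measure at most $2^{-N}$.

After scaling by $1/(5N)$, we see that at least $2^{N-1}$ such sets are needed to cover $f(E)$ up to content $\delta=1/(10N)$. This is so however small $\alpha$ is. Taking the product with the identity of $[0,1]^{k-1}$ gives examples for every $k$.

\subsection{The measure of the image}

Let $k\geq2$. We show that the exponent in Corollary~\ref{cube} is at least $4/3$, using a finite version of a space of Laakso \cite{laakso}.

Fix $N\geq2$ and start with the interval $[0,1+N/2]$. For $j=1,\ldots,N$, remove an open interval of length $2^{-j}$ from the middle of each remaining interval. This leaves intervals $[c_\omega,c_\omega+2^{-N}]$, naturally indexed by $\omega\in\{0,1\}^N$. Let $E\subset[0,N]^k$ be the product of $T=[0,N]^{k-1}$ with their union, so that $|E|=|T|$. Put $P_j=2^{-j}(2\Z+1)$ and $w_j(t)=\dist(t_1,P_j)\leq2^{-j}$, and define $f:E\to\ell^\infty$ by
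$$
f(t,c_\omega+s)=(t,s,\omega_1w_1(t),\ldots,\omega_Nw_N(t),0,0,\ldots).
$$
If $\omega$ and $\omega'$ first differ at $j$, their intervals are at least $2^{-j}$ apart. It follows that $f$ is $1$-Lipschitz.

Let $S\subset\ell^\infty$ be a closed set of diameter $r$, and fix $t$. On the slice of $f^{-1}(S)$ over $t$, the digit $\omega_j$ is constant unless $w_j(t)\leq r$. Since $\dist(P_i,P_j)\geq2^{-j}$ for $i<j$, this inequality holds for at most one $j$ with $2^{-j}>2r$. So at most $2\max\{1,4r2^N\}$ sequences $\omega$ occur, and each contributes length at most $\min\{r,2^{-N}\}$. Hence $|f^{-1}(S)|\leq8r^k$, and
$$
\H^k_\infty(f(E))\geq|T|/8.
$$

Now let $\vi:\ell^\infty\to\R^k$ be $1$-Lipschitz. Regard $u(t)=\vi(f(t,c_\omega))$ as a random $1$-Lipschitz map, with $\omega$ uniformly distributed. Let $u^j$ be its conditional expectation given $\omega_1,\ldots,\omega_j$, and let $\Delta_j=u^j-u^{j-1}$. By orthogonality, the numbers $e_j=\mathbb E\int_T|\partial_1\Delta_j|^2$ have sum at most $|T|$. Since $\Delta_j$ vanishes for $t_1\in P_j$, we have $\mathbb E\int_T|\Delta_j|^2\leq4^{-j}e_j$. Therefore
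$$
\sum_{j=0}^N4^j\,\mathbb E\int_T|u-u^j|^2\leq\frac{|T|}3,
$$
and $\mathbb E\int_T|u-u^j|^2\leq4^{-j}|T|/N$ for some $j\leq N/2$.

Put $\gamma=N^{-1/3}$. The part of $E$ where $|u-u^j|>\gamma2^{-j}$ has measure at most $\gamma|T|$, and so does its image under $\vi\circ f$. The rest of $E$ is mapped within distance $\gamma2^{-j}+2^{-N}\leq2\gamma2^{-j}$ of the union of $2^j$ images of $T$ under $1$-Lipschitz maps. This neighborhood has volume at most $C\gamma|T|$. Thus
$$
|\vi(f(E))|\leq CN^{-1/3}|T|.
$$
Scaling by $1/N$ gives a $1$-Lipschitz image of a subset of $[0,1]^k$ whose content $h$ is comparable to $1/N$. All its $1$-Lipschitz images in $\R^k$ have measure at most $Ch^{4/3}$.

\end{document}
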